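\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Norm}{N}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
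\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Hyperbolic Orbifolds over Arbitrary Subgroups]{Equidistribution of Hyperbolic Orbifolds in the Level Aspect over Arbitrary Subgroups of the Narrow Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humphries and Nordentoft attached a hyperbolic orbifold of prime level $q$ to each narrow ideal class of a real quadratic field of discriminant $D$. They proved that, on average over a genus, these orbifolds give the expected mass to each translate of $\Gamma \backslash \Hb$ in $\Gamma_0(q) \backslash \Hb$ when $q \leq D^{1/36 - \e}$.

We prove this on average over \emph{every} subgroup of the narrow class group, including the trivial one. The result holds for all $q \leq (\frac{1}{4} - \e) D$, and for all larger $q$ outside an explicit family, within which it can fail. We also treat cosets of subgroups of index at most $D^{1/180 - \e}$ at every level and, once $q \geq D^{3/4}$, arbitrary subsets of the wide class group of density at least $D^{-1/2 + \e}$, where the exponent $\frac{1}{2}$ is optimal. The proofs use the geometry of numbers in place of a spectral expansion.
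\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolic Orbifolds in Translates of the Modular Surface}

Write $\Cl_D^+$ for the narrow class group of the real quadratic field $E$ of discriminant $D$, and $h_D^+$ for its order. Duke, Imamo\={g}lu, and T\'{o}th \cite{DIT16} attached to each $A \in \Cl_D^+$ a hyperbolic orbifold bounded by the closed geodesic of $A$. They showed that the orbifolds in a genus equidistribute on $\Gamma \backslash \Hb$, where $\Gamma \coloneqq \SL_2(\Z)$. Humphries and Nordentoft \cite{HN22} gave a construction of level $q$, where here and throughout $q$ is an odd prime that splits in $E$. It produces a polygon $\FF_A(q) \subset \Hb$, which one projects to $\Gamma_0(q) \backslash \Hb$.

Let $\DD$ be the standard fundamental domain for $\Gamma$. By a \emph{translate} we mean one of the $q + 1$ images in $\Gamma_0(q) \backslash \Hb$ of the sets $g\DD$ with $g \in \Gamma$. The level aspect theorem \cite[Theorem 1.2]{HN22}, modelled on work of Liu, Masri, and Young on Heegner points \cite{LMY13}, states that
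\begin{equation}
\label{eqn:HN}
\frac{\vol(\Gamma_0(q) \backslash \Hb)}{\vol(\Gamma \backslash \Hb)} \frac{\sum_{A \in \Ac} \vol(\FF_A(q) \cap \Gamma_0(q) \TT)}{\sum_{A \in \Ac} \vol(\FF_A(q))} = 1 + o(1)
\end{equation}
for every translate $\TT$, provided that $\Ac$ is a genus, $D$ is squarefree, and $q \leq D^{1/36 - \e}$. The generalised Lindel\"{o}f hypothesis extends the range to $q \leq D^{1/12 - \e}$.

For \emph{fixed} $q$, equidistribution is proved in \cite[Theorem 1.3]{HN22} for cosets of subgroups of index at most $D^{\delta}$ with $\delta < \frac{1}{2826}$. Nordentoft and Tan \cite{NT25} extended this to any fixed squarefree level. The exponent is half of the subconvex saving for Rankin--Selberg $L$-functions in \cite{HM06}. The recent savings of Humphries and Yang \cite{HY26} and of Yang \cite[Theorem C]{Yan26} raise it to $\frac{1}{128}$ and $\frac{1}{120}$ respectively, and the generalised Lindel\"{o}f hypothesis gives $\frac{1}{4}$. The analogue of a conjecture of Michel and Venkatesh \cite[Conjecture 1]{MV06} would allow every $\delta < \frac{1}{2}$.

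We study both aspects at once. For a nonempty set $\Ac \subset \Cl_D^+$, put
\[\Delta(\Ac,q) \coloneqq \max_{\TT} \sup_{B \subset \TT} \left|\vol(\Gamma_0(q) \backslash \Hb) \frac{\sum_{A \in \Ac} \vol(\FF_A(q) \cap \Gamma_0(q) B)}{\sum_{A \in \Ac} \vol(\FF_A(q))} - \vol(B)\right|,\]
where $B$ runs over Borel sets. If $\Delta(\Ac,q) \to 0$, then \eqref{eqn:HN} holds. Summing over translates gives equidistribution on $\Gamma_0(q) \backslash \Hb$ as well.

Two conventions are fixed in Section \ref{sect:orbifolds}. The orbifolds depend on a fundamental polygon for $\Gamma_0(q)$, and we use the one constructed in \cite{DKLT25}. The identity $I \in \Cl_D^+$ labels the class of quadratic forms that represent $1$. All estimates below are for sufficiently large $D$, are uniform in $q$, and may be ineffective.

\subsection{Equidistribution over Arbitrary Subgroups}

Our main result has no condition on the index.

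\begin{theorem}
\label{thm:subgroup}
Fix $\eta \in (0,\frac{1}{2})$. Suppose that $q$ is not of the form
\begin{equation}
\label{eqn:exceptional}
\frac{Dv^2 - u^2}{4} \quad \text{with $u,v \in \Z$ and $|u| \leq D^{\eta} |v|$,}
\end{equation}
as is the case whenever $q < \frac{1}{4}(D - D^{2\eta})$. Then for every subgroup $H$ of $\Cl_D^+$,
\[\Delta(H,q) \ll_{\eta} \frac{(\log\log D)^2}{\log D}.\]
\end{theorem}

In particular, the \emph{single} orbifold of the principal class equidistributes in every translate, whatever the size of $h_D^+$. This has no counterpart for closed geodesics: the principal closed geodesic of discriminant $t^2 - 4$ escapes to the cusp as $t \to \infty$.

The family \eqref{eqn:exceptional} contains counterexamples. Let $J \in \Cl_D^+$ be the class of the ideal $(\sqrt{D})$.

\begin{theorem}
\label{thm:failure}
Let $t$ be a sufficiently large odd integer for which $D = t^2 - 4$ is squarefree. Let $q = \frac{1}{4}(Dv^2 - u^2)$ be a prime, where $u,v$ are positive integers with $3 \leq u/v \leq 4$, and let $\Ac$ be one of the subgroups $\{I\}$ and $\{I,J\}$. Then for a suitable choice of the orientation $r$ in Section \ref{sect:forms}, there is a translate $\TT$ for which the left-hand side of \eqref{eqn:HN} differs from $1$ by more than $\frac{1}{200}$.
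\end{theorem}

There are infinitely many such $t$, and for each there are infinitely many such $q$, by Hecke's theorem on primes in sectors \cite{Hec20}. One may take $q = \frac{1}{4}(D - 9)$ whenever this is prime. If that happens infinitely often, as is expected, then even the constant in the range $q \leq (\frac{1}{4} - \e) D$ is best possible.

\subsection{Equidistribution over Cosets}

Call $\vartheta \in (0,\frac{1}{4}]$ \emph{admissible} if
\begin{equation}
\label{eqn:subconvex}
L\left(\tfrac{1}{2} + it,\chi\right) \ll_{\e} (1 + |t|)^{O(1)} D^{\frac{1}{4} - \vartheta + \e}
\end{equation}
for all $D$ and all characters $\chi$ of $\Cl_D^+$. Blomer, Harcos, and Michel \cite[Theorem 2]{BHM07} showed that $\frac{1}{1889}$ is admissible, which suffices for Theorem \ref{thm:subgroup}. By Yang \cite[Corollary 1.4]{Yan26}, so is $\frac{1}{120}$. In both cases, genus characters are covered by the Burgess bound.

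\begin{theorem}
\label{thm:coset}
Let $\vartheta$ be admissible. Fix $\kappa \in (0,\infty]$ and $0 \leq \delta < \max\{\frac{2\vartheta}{3}, \vartheta - \frac{\kappa}{4}\}$. If $q \leq D^{\kappa}$ and $CH$ is a coset of a subgroup $H$ of index at most $D^{\delta}$, then
\[\Delta(CH,q) \ll_{\delta,\kappa} \frac{(\log\log D)^2}{\log D}.\]
In particular, this holds for $\delta < \frac{1}{180}$ with no restriction on $q$.
\end{theorem}

A genus is a coset of a subgroup of index $O_{\e}(D^{\e})$, so this contains \cite[Theorem 1.2]{HN22}. For fixed $q$, it reaches the exponent $\frac{1}{120}$ without Rankin--Selberg $L$-functions.

\subsection{Equidistribution over Arbitrary Subsets}

When $q$ is large, no group structure is needed. Subsets of the wide class group correspond to sets $\Ac \subset \Cl_D^+$ with $J\Ac = \Ac$.

\begin{theorem}
\label{thm:subset}
Fix $\delta \in [0,\frac{1}{2})$ and $\kappa > \frac{3\delta}{2}$. If $q \geq D^{\kappa}$, then for every $\Ac \subset \Cl_D^+$ with $J\Ac = \Ac$ and $|\Ac| \geq D^{-\delta} h_D^+$,
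\[\Delta(\Ac,q) \ll_{\delta,\kappa,\e} D^{\delta - \min\{\frac{1}{2},\frac{2\kappa}{3}\} + \e}.\]
\end{theorem}

For $q \geq D^{3/4}$, this covers the whole range $\delta < \frac{1}{2}$. For example, if $D$ is prime, so that $J = I$, then \emph{every} individual orbifold of such a level equidistributes as soon as $h_D^+ \leq D^{1/2 - \e}$. Using Theorem \ref{thm:subgroup} for $q < D^{3/4}$, we obtain the following.

\begin{corollary}
\label{cor:wide}
Fix $\delta \in [0,\frac{1}{2})$. If $H$ is a subgroup of index at most $D^{\delta}$ that contains $J$, then $\Delta(H,q) \to 0$ as $D \to \infty$, uniformly over all levels $q$.
\end{corollary}

Theorem \ref{thm:failure} with $\Ac = \{I,J\}$ shows that equidistribution can fail in both statements if $\delta > \frac{1}{2}$. We do not reach the range $\delta < \frac{1}{2}$ for \emph{all cosets} at small level; see Section \ref{sect:questions}.

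\subsection{An Outline of the Proofs}

The projection of $\FF_A(q)$ has an integer-valued density $m_A$. As in \cite{NT25}, one may describe $m_A(z)$ as the number of arcs of the closed geodesic in the fundamental polygon that have $z$ on their left, up to an additive constant. The arguments of \cite{HN22,NT25} find cancellation among the jumps of $\sum_A m_A$. We use no such cancellation. We bound the \emph{number} of jumps, and show that the value of $\sum_A m_A$ at a base point is much larger.

In Section \ref{sect:oscillation}, we show that on each translate, the mean deviation of $m_A$ from its value at the base point is at most a constant times the length of the closed geodesic. The constant is independent of $q$. For large $q$, we prove a second bound by slicing a quadric with rational planes, an idea taken from Bourgain and Rudnick \cite[Section 2]{BR12}.

In Section \ref{sect:lower}, we show that an ideal $\af \in A$ of small norm usually contributes $\gg \sqrt{D}/\Norm(\af)$ to the value of $m_A$ at the base point. The geodesics of a subgroup of index $k$ have total length $2\sqrt{D} L(1,\chi_D)/k$. When $k$ is large, the contribution $\sqrt{D}$ of the unit ideal alone outweighs this. When $k$ is small, we count ideals in a coset by means of \eqref{eqn:subconvex}, in the manner of Duke, Friedlander, and Iwaniec \cite{DFI02}, and gain a logarithm by summing over dyadic ranges of norms.

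\section{Closed Geodesics and Hyperbolic Orbifolds of Level $q$}
\label{sect:orbifolds}

\subsection{Heegner Forms}
\label{sect:forms}

Fix $r$ modulo $2q$ with $r^2 \equiv D \pmod{4q}$. Let $\QQ_D(q)$ be the set of integral binary quadratic forms $Q = [a,b,c]$ of discriminant $D$ with $q \mid a$ and $b \equiv r \pmod{2q}$. Matrices act by substitution, $Q \mapsto Q \circ g$. We identify $\Gamma$-classes of forms with narrow ideal classes by sending $[a,b,c]$ with $a > 0$ to $\Z a + \Z \frac{b - \sqrt{D}}{2}$. Each $\Gamma$-class $A$ meets $\QQ_D(q)$ in a single $\Gamma_0(q)$-class $\QQ_A$ \cite[Section I.1]{GKZ87}. If $[a,b,c] \in \QQ_A$, then $[-a,b,-c] \in \QQ_{JA}$.

In \cite[Section 2.2]{HN22}, the label $I$ is instead given to the class of $[q,r,\frac{r^2 - D}{4q}]$. This translates all labels by a fixed class, and so does not affect Theorems \ref{thm:coset} and \ref{thm:subset}. For its effect on Theorem \ref{thm:subgroup}, see Remark \ref{rem:label}.

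For $z \in \Hb$, put $Q[z] \coloneqq a|z|^2 + b\Re(z) + c$. The geodesic $S_Q \coloneqq \{z : Q[z] = 0\}$ is a semicircle of diameter $\sqrt{D}/|a|$, and $S_{Q \circ g} = g^{-1} S_Q$. It is oriented anticlockwise exactly when $a > 0$, so that $Q[z] < 0$ on its left. The stabilisers of $Q \in \QQ_D(q)$ in $\Gamma$ and in $\Gamma_0(q)$ coincide. The quotient of $S_Q$ by this stabiliser has length $2\log \epsilon_D$, where $\epsilon_D > 1$ is the least unit of norm $1$. The class number formula and Siegel's theorem give
\begin{equation}
\label{eqn:classnumber}
h_D^+ \log \epsilon_D = \sqrt{D} L(1,\chi_D), \qquad D^{-\e} \ll_{\e} L(1,\chi_D) \ll \log D.
\end{equation}

\subsection{The Fundamental Polygon}

Let $\PP$ be a special fundamental polygon for $\Gamma_0(q)$ in the sense of Kulkarni \cite{Kul91}. It is a convex union of $\Gamma$-images of the triangle with vertices $0$, $e^{\pi i/3}$, $\infty$, and its vertical sides lie over $0$ and $1$. We choose it so that
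\begin{enumerate}
\item[(P1)] its finite cusps have denominators at most $\sqrt{4q/3}$, and its side pairing elements have lower left entry $0$ or $\pm q$;
\item[(P2)] it is invariant under the reflection $z \mapsto 1 - \overline{z}$;
\item[(P3)] every fraction in $[0,1]$ with denominator at most $\sqrt{q}$ is one of its cusps.
\end{enumerate}
The construction of Doan, Kim, Lang, and Tan \cite[Theorems 1.2 and 3.1]{DKLT25} gives (P1) and (P3). It starts from the Farey fractions of order $\lfloor \sqrt{q} \rfloor$, and selects one member from each of certain triples of equivalent triangles. None of these triangles is symmetric, so the reflection fixes no triple, and the selection can be made so that (P2) holds. Only (P1) and (P2) are imposed in \cite{HN22}; we need (P3) only when $q \gg D$ (Remark \ref{rem:P3}).

\subsection{The Multiplicity Function}

Call the sets $\gamma \PP$ with $\gamma \in \Gamma_0(q)$ \emph{tiles}. For $Q \in \QQ_A$, the geodesic $S_Q$ crosses a certain number $N_A$ of tiles in each period. By its construction in \cite[Section 3.2]{HN22}, the polygon $\FF_A(q)$ consists, up to a null set, of the parts of these tiles to the left of $S_Q$, together with $e_A$ further whole tiles. These are attached at elliptic points of order $3$, and $0 \leq e_A \leq N_A$.

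The tiles crossed in a period correspond to the forms in $\QQ_A$ whose geodesics meet the interior $\PP^{\circ}$ of $\PP$. The projection of $\FF_A(q)$ therefore has density
\begin{equation}
\label{eqn:multiplicity}
m_A(z) \coloneqq e_A + \#\{Q \in \QQ_A : S_Q \cap \PP^{\circ} \neq \emptyset, \ Q[z] < 0\}
\end{equation}
on $\PP$ with respect to the hyperbolic measure $\mu$. We fix the base point $z_0 \coloneqq \frac{1}{2} + \pi i \in \PP^{\circ}$, which lies on no $S_Q$. Put $M_A \coloneqq m_A(z_0)$, and let $m_{\Ac}$ and $M_{\Ac}$ denote the sums of $m_A$ and $M_A$ over $A \in \Ac$.

\begin{lemma}
\label{lem:criterion}
Let $V > 0$, and suppose that $\int_{\TT} |m_{\Ac} - M_{\Ac}| \, d\mu \leq V$ for every translate $\TT$. If $M_{\Ac} \geq 2V$, then $\Delta(\Ac,q) \leq 4V/M_{\Ac}$.
\end{lemma}

\begin{proof}
Let $\overline{m}$ be the mean of $m_{\Ac}$ on $\Gamma_0(q) \backslash \Hb$. Averaging over $\TT$ gives $\frac{\pi}{3} |\overline{m} - M_{\Ac}| \leq V$. Hence $\overline{m} \geq M_{\Ac}/2$, and $\Delta(\Ac,q) \leq \max_{\TT} \int_{\TT} |m_{\Ac} - \overline{m}| \, d\mu / \overline{m} \leq 2V/\overline{m}$.
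\end{proof}

\section{The Oscillation of the Multiplicity}
\label{sect:oscillation}

\subsection{A Bound in Terms of the Length}

We write $\ell$ for hyperbolic length.

\begin{lemma}
\label{lem:unfold}
For $N \in \{1,q\}$, let $R_N \coloneqq \{x + iy : |x| \leq 10, \ y \geq \frac{1}{10N}\}$. As $Q$ runs over the $\Gamma_0(N)$-orbit of a form in $\QQ_D(q)$, we have that $\sum_Q \ell(S_Q \cap R_N) \ll \log \epsilon_D$.
\end{lemma}

\begin{proof}
By unfolding, it suffices to show that for each $z \in \Hb$, there are $O(1)$ elements $\gamma \in \Gamma_0(N)$ with $\gamma z \in R_N$. If such an element has bottom row $(Nc,d)$, then $(cNz + d)/\sqrt{N \Im(z)}$ is a primitive vector of length at most $\sqrt{10}$ in a lattice of covolume $1$. There are $O(1)$ such vectors, and the bottom row determines $\gamma$ up to an integral translation.
\end{proof}

\begin{proposition}
\label{prop:length}
For every class $A$ and every translate $\TT$, we have that
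\[\int_{\TT} |m_A - M_A| \, d\mu \ll \log \epsilon_D.\]
\end{proposition}

\begin{proof}
Let $\DD^{\pm} \coloneqq \{w \in \DD : \pm \Re(w) \geq 0\}$. The polygon $\PP$ is a union of sets $g\DD^{\pm}$ for which $g0$ and $g\infty$ are cusps of $\PP$, and each translate is the image of two of these. Fix one such set. By (P1), we have that $\frac{3}{8q} \leq \Im(gi) \leq 1$.

For $w \in \DD^{\pm}$, join $z_0$ to $gw$ by a path in two parts. The first runs horizontally and then vertically from $z_0$ to $gi$. The second is the image under $g$ of the path that runs horizontally and then vertically from $i$ to $w$. By \eqref{eqn:multiplicity}, the quantity $|m_A(gw) - M_A|$ is at most the number of $Q \in \QQ_A$ for which $S_Q$ meets one of the two parts.

Every point within distance $1$ of the first part lies in $R_q$. A geodesic that meets this part thus has $\ell(S_Q \cap R_q) \geq 2$, and by Lemma \ref{lem:unfold} there are $O(\log \epsilon_D)$ such $Q$.

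For each $Q \in \QQ_A$ such that $S_{Q \circ g}$ meets $\DD$, let $y_Q$ be the least height of a point of $S_{Q \circ g} \cap \DD$. If $S_Q$ meets the second part, then $y_Q \leq \max\{1,\Im(w)\} \leq 2\Im(w)$. This confines $w$ to a set of measure $O(1/y_Q)$. On the other hand, an arc of $S_{Q \circ g}$ of Euclidean length $\frac{1}{2}$ that starts in $\DD$ at height $y_Q$ stays in $R_1$, so that $1/y_Q \ll \ell(S_{Q \circ g} \cap R_1)$. Lemma \ref{lem:unfold} with $N = 1$ now gives $\sum_Q 1/y_Q \ll \log \epsilon_D$.
\end{proof}

\subsection{A Bound for Large Level}

\begin{lemma}
\label{lem:ball}
For each $w \in \Hb$, the number of $Q \in \QQ_D(q)$ for which $S_Q$ passes within distance $1$ of $w$ is $O_{\e}(D^{\e} (1 + \rho))$, where $\rho \coloneqq D^{1/2} q^{-2/3}$.
\end{lemma}

\begin{proof}
Let $w = x + iy$. The forms in question satisfy $|Q[w]| \leq \sinh(1) y \sqrt{D}$. We have that
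\begin{equation}
\label{eqn:disc}
b^2 - 4ac = (2ax + b)^2 + 4a^2 y^2 - 4a Q[w],
\end{equation}
and therefore
\begin{equation}
\label{eqn:box}
ay, \ 2ax + b, \ \frac{Q[w]}{y} \ll \sqrt{D}, \qquad |2ax + b| = \sqrt{D} + O(|a| y).
\end{equation}
The first three bounds define a parallelepiped $\mathcal{K} \subset \R^3$ of volume $\asymp D^{3/2}$. Differences of our forms lie in the lattice $\Lambda$ defined by $q \mid a$ and $q \mid b$, which has index $q^2$ in $\Z^3$.

Let $\langle [a,b,c],[a',b',c'] \rangle \coloneqq bb' - 2ac' - 2ca'$. A nonzero rational form $R$ with $\langle R,R \rangle = 0$ is a multiple of the square of a linear form. Consequently,
\begin{equation}
\label{eqn:isotropic}
\text{every rational form orthogonal to such an $R$ has a nontrivial rational zero.}
\end{equation}
Suppose that $Q$ and $Q + R$ are two distinct forms that we are counting. Then $\langle R,R \rangle \neq 0$, since otherwise $\langle Q,R \rangle = 0$, contrary to \eqref{eqn:isotropic}. Also $q$ divides $\langle R,R \rangle$, and $\langle R,R \rangle \ll D$ by \eqref{eqn:disc}. We may thus assume that $q \ll D$.

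Move $w$ into $\DD$ by an element of $\Gamma$, and transform the forms and $\Lambda$ accordingly. Then $y \ll \sqrt{D}$, our forms have coefficients $O(D)$, and $\mathcal{K}$ contains a ball about $0$ of radius $\gg 1$. Apply Minkowski's theorem to the dual lattice of $\Lambda$ and the polar body of $\mathcal{K}$. This gives a nonzero linear form that is integral on $\Lambda$ and $O(\rho)$ on $\mathcal{K}$. As $q\Z^3 \subset \Lambda$, it is a multiple of $\langle \cdot,P \rangle$ for a primitive integral form $P$ with coefficients $O(q\rho) = O(D)$. Our forms therefore lie on $O(1 + \rho)$ planes $\langle Q,P \rangle = e$, with $e \ll D^2$. Put $d \coloneqq \langle P,P \rangle$.

Suppose first that $d \neq 0$, and fix $e$. The vector $R = dQ - eP$ lies in the nondegenerate binary lattice $P^{\perp} \cap \Z^3$ and satisfies $\langle R,R \rangle = d(dD - e^2)$. If $dD = e^2$, then $d$ is not a square, so $R = 0$ by \eqref{eqn:isotropic}. Otherwise, we are counting representations of a nonzero integer by a nondegenerate binary quadratic form, with all coefficients and variables of size $D^{O(1)}$. The divisor bound gives $O_{\e}(D^{\e})$ of these, as units contribute at most a factor $O(\log D)$. This proves the lemma when $d \neq 0$.

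Suppose now that $d = 0$. In the original coordinates, the planes are the level sets of $Q \mapsto Q(\mathbf{u})$ for a primitive $\mathbf{u} \in \Z^2$. Using $\Gamma_0(q)$, we may assume that $\mathbf{u}$ is $(1,0)$ or $(0,1)$; in the second case, we further substitute $[a,b,c] \mapsto [c,-b,a]$. Then \eqref{eqn:box} holds for the new point $w$, and $a$ takes $O(1 + \rho)$ values, each $O(D^2)$. For each of them, $b$ lies in two intervals of length $O(|a|y)$. Since $D$ is fundamental, it has $O_{\e}(n^{\e})$ square roots modulo $4n$.

In the first case, $q \mid a$ and $b^2 \equiv D \pmod{4a}$. Each $a$ gives $O_{\e}(D^{\e}(1 + y))$ forms, and there are $O(\sqrt{D}/(qy))$ values of $a$. In the second case, $q \mid c$, so that $b^2 \equiv D \pmod{4aq}$. Each $a$ gives $O_{\e}(D^{\e}(1 + y/q))$ forms, and there are $O(\sqrt{D}/y)$ values of $a$. Either way, the total is $O_{\e}(D^{\e}(1 + \rho + \sqrt{D}/q))$, and $\sqrt{D}/q \leq \rho$.
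\end{proof}

\begin{proposition}
\label{prop:large}
For every $\Ac \subset \Cl_D^+$ and $z \in \PP$, we have that
\[|m_{\Ac}(z) - M_{\Ac}| \ll_{\e} D^{\e} \left(1 + D^{1/2} q^{-2/3}\right).\]
\end{proposition}

\begin{proof}
Use the path from the proof of Proposition \ref{prop:length}. For $Q \in \QQ_D(q)$, the geodesic $S_Q$ has height at most $\sqrt{D}/(2q)$, and $S_{Q \circ g}$ has height at most $\sqrt{D}/2$. Since $\Im(gi) \geq \frac{3}{8q}$, the portion of the path that these geodesics can meet is covered by $O(\log D)$ balls of radius $1$. Now apply Lemma \ref{lem:ball}.
\end{proof}

\section{Lower Bounds for the Multiplicity}
\label{sect:lower}

\subsection{From Ideals to Lattice Points}

Let $\OO$ be the ring of integers of $E$, let $\beta \mapsto \beta'$ be conjugation, and put $\qf \coloneqq \Z q + \Z \frac{r + \sqrt{D}}{2}$. In this section, $\af$ denotes an integral ideal that is primitive (divisible by no rational prime) and has norm $a$ coprime to $q$. We define
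\[W_{\af} \coloneqq \frac{\sqrt{D}}{a}, \qquad L_{\af} \coloneqq \left\{\frac{(\beta',\beta)}{a\sqrt{q}} : \beta \in \af\qf\right\} \subset \R^2.\]
The lattice $L_{\af}$ has covolume $W_{\af}$.

Write $\af = \Z a + \Z \frac{b - \sqrt{D}}{2}$. As $b$ is free modulo $2a$, we may fix it so that $b \equiv -r \pmod{2q}$. The form $Q_{\af} \coloneqq [a,b,c]$ of discriminant $D$ then has $q \mid c$. The elements of $\af\qf$ are $\beta = aqm + n\frac{b - \sqrt{D}}{2}$ with $m,n \in \Z$, and the corresponding vector $(x,y) \in L_{\af}$ satisfies
\begin{equation}
\label{eqn:xy}
x - y = \frac{n W_{\af}}{\sqrt{q}}, \qquad xy = \frac{Q_{\af}(qm,n)}{aq}.
\end{equation}

\begin{lemma}
\label{lem:pairs}
Let $1 \leq Z \leq q$. There are at most $2Z M_A$ pairs consisting of an ideal $\af \in A$ and a primitive vector $(x,y) \in L_{\af}$ with
\begin{equation}
\label{eqn:triangle}
x > 0 > y, \qquad x - y \leq W_{\af}, \qquad |xy| \geq W_{\af}/Z.
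\end{equation}
\end{lemma}

\begin{proof}
For such a pair, $(m,n) = 1$ and $1 \leq n \leq \sqrt{q}$, so $(qm,n) = 1$. There is a unique $g = \begin{psmallmatrix} qm & m' \\ n & n' \end{psmallmatrix} \in \Gamma$ for which $\cf \coloneqq g^{-1} \infty = -n'/n$ lies in $[0,1)$. By (P3), $\cf$ is a cusp of $\PP$. The form $Q \coloneqq Q_{\af} \circ g$ has leading coefficient $Q_{\af}(qm,n) = aqxy$, which is negative and divisible by $q$. Its middle coefficient is congruent to $bnm' \equiv -b \equiv r$ modulo $q$, and has the parity of $D$. Hence $Q \in \QQ_A$.

The semicircle $S_Q$ has diameter $W_{\af}/(q|xy|) \leq Z/q \leq 1$. Thus $z_0$ lies outside it, and $Q[z_0] < 0$. Since $Q(n',-n) = a > 0$, the cusp $\cf$ lies underneath it. By convexity, $S_Q$ meets $\PP^{\circ}$, and so $Q$ is counted in $M_A$.

The cusp $\cf$ determines $g^{-1}$ up to sign and right multiplication by an integral translation. Hence $(Q,\cf)$ determines $\af$, then $Q_{\af}$, and then $(m,n)$. Finally, fractions with denominators at most $\sqrt{q}$ are at least $1/q$ apart, so at most $Z + 1$ of them lie underneath a given $S_Q$.
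\end{proof}

\subsection{Primitive Vectors in a Triangle}

For a lattice $L \subset \R^2$ of covolume $W$, let $\nu(L)$ be the number of primitive vectors $(x,y) \in L$ with $x > 0 > y$, $x - y \leq W$, and $|xy| \geq W$.

\begin{lemma}
\label{lem:lattice}
There are absolute constants $K \geq 2$ and $W_0 \geq 2K$ such that the following hold for $W \geq W_0$. Call a nonzero vector \emph{short} if it lies in $[-K,K]^2$.
\begin{enumerate}
\item If $L$ has no short vector, then $\nu(L) \gg W$.
\item If $L$ has a primitive short vector $(x_0,y_0)$ with $x_0 y_0 \geq 1$, then $\nu(L) \gg W$.
\item If $L$ has a primitive short vector $(x_0,y_0)$ with $x_0 y_0 \leq -1$, then
\[\nu(L) \geq \frac{W}{2K^2} \left(\max\{|x_0|,|y_0|\} - 1\right) - 2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to count primitive vectors in $\Sigma \coloneqq [\frac{W}{8},\frac{W}{4}] \times [-\frac{W}{4},-\frac{W}{8}]$. Let $\xi_0$ be a shortest nonzero vector of $L$ and $\lambda$ its length, so that $K < \lambda \ll \sqrt{W}$. For each integer $p \geq 1$, the standard lattice point estimate gives
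\[\#(pL \cap \Sigma) = \frac{W}{64p^2} + O\left(1 + \frac{W}{p\lambda}\right).\]
There are $O(W/\lambda)$ points of $L \cap \Sigma$ on the line $\R \xi_0$. If $\xi \in pL \cap \Sigma$ is off this line, then $pW \leq |\det(\xi,\xi_0)| \leq W\lambda$, so $p \leq \lambda$. Discarding the line and the lattices $pL$ for primes $p \leq \lambda$ leaves
\[\nu(L) \geq \frac{W}{64} \Bigl(1 - \sum_{p} p^{-2}\Bigr) - O\left(\frac{W \log \lambda}{\lambda}\right).\]
This is $\gg W$ once $K$ is large enough.

For (2) and (3), the symmetry $(x,y) \mapsto (-y,-x)$ of the region and a change of sign allow us to assume that $x_0 \geq |y_0|$, so that $x_0 \geq 1$. The lattice points on the line $y_0 x - x_0 y = W$ are all primitive. They are
\[(x,y) = \left(s x_0, -\frac{W}{x_0} + s y_0\right),\]
where $s$ runs over a coset of $\Z$ in $\R$.

(2) Take $2 \leq s \leq W/(2K^2)$. Then $y \leq -W/(2x_0)$, so $|xy| \geq W$. Since $y_0 \geq 1/x_0$ and $s \leq W/(x_0 + 1)$, we also have that $x - y \leq W/x_0 + s(x_0 - 1/x_0) \leq W$.

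(3) Take $1 \leq s \leq W(x_0 - 1)/(2K^2)$. Then $|xy| \geq W$ and $x - y \leq W/x_0 + 2Ks \leq W$.
\end{proof}

\subsection{Regular Ideals}

Call $\af$ \emph{regular} if every short vector of $L_{\af}$ lies in $L_{\OO}$. The unit ideal is regular. By \eqref{eqn:xy}, a nonzero vector of $L_{\OO}$ has $xy \in \Z \setminus \{0\}$, and has either $x = y$ or $|x - y| \geq \sqrt{D/q}$.

\begin{proposition}
\label{prop:lower}
Let $\Ac \subset \Cl_D^+$, and let $\af$ run over the regular ideals with class in $\Ac$ and $W_{\af} \geq W_0$. If $q < D/(4K^2)$, then
\begin{equation}
\label{eqn:lower1}
M_{\Ac} \gg \sum_{\af} \frac{\sqrt{D}}{\Norm(\af)}.
\end{equation}
For every $q$ and every $X$ with $\sqrt{D}/q \leq X \leq \sqrt{D}$,
\begin{equation}
\label{eqn:lower2}
M_{\Ac} \geq \frac{X}{2\sqrt{D}} \#\{\af : \Norm(\af) \geq X\}.
\end{equation}
\end{proposition}

\begin{proof}
For regular $\af$, one of the three cases of Lemma \ref{lem:lattice} applies to $L_{\af}$. If $q < D/(4K^2)$, then every short vector has $x = y$, which excludes case (3). So $\nu(L_{\af}) \gg W_{\af}$, and \eqref{eqn:lower1} follows from Lemma \ref{lem:pairs} with $Z = 1$.

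Now take $Z = \sqrt{D}/X$ and let $\Norm(\af) \geq X$, so that $W_{\af}/Z \leq 1$. In each case, $L_{\af}$ has a primitive vector that satisfies \eqref{eqn:triangle}; in case (3), one of $\pm(x_0,y_0)$ does. Lemma \ref{lem:pairs} gives \eqref{eqn:lower2}.
\end{proof}

\begin{lemma}
\label{lem:regular}
Let $1 \leq X \leq \sqrt{D}$. There is a positive integer $f \ll D$ such that all but $O_{\e}(X^2 D^{-1/2 + \e})$ of the ideals $\af$ with $X \leq \Norm(\af) \leq 2X$ and $(\Norm(\af),fq) = 1$ are regular. If $4KX < \sqrt{D/q}$, then all of them are regular.
\end{lemma}

\begin{proof}
A short vector of $L_{\af}$ comes from an element $\beta \in \af$ of the set
\[\mathcal{B} \coloneqq \{\beta \in \qf \setminus \{0\} : |\beta|, |\beta'| \leq 2KX\sqrt{q}\},\]
which does not depend on $\af$. The vector lies in $L_{\OO}$ if $\beta/a \in \qf$. We may assume that $\mathcal{B} \neq \emptyset$.

If $\mathcal{B}$ contains two elements that are linearly independent over $\Q$, then $|\mathcal{B}|$ is at most a constant times the area of the square divided by the covolume $q\sqrt{D}$ of $\qf$. Thus $|\mathcal{B}| \ll X^2/\sqrt{D}$. Each $\beta$ arises from $O_{\e}(D^{\e})$ ideals $\af$, since $\af$ divides $\beta \qf^{-1}$, whose norm is $O(D)$. We take $f = 1$.

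Otherwise, $\mathcal{B} \subset \Z \beta_0$ for some $\beta_0 \in \mathcal{B}$, and we take $f = |\beta_0 \beta_0'|/q$. If $\beta = j\beta_0 \in \af$, then $jfq \in \af \cap \Z = a\Z$. So $a \mid j$ and $\beta/a \in \qf$, and there are no exceptions.

Finally, if $4KX < \sqrt{D/q}$, then \eqref{eqn:xy} forces $n = 0$ for a short vector, so that $\beta/a = qm \in \qf$.
\end{proof}

\subsection{A Lower Bound for Wide Ideal Classes}

The next bound is a variant of the word length estimate in \cite[Section 3.2.2]{HN22}, with no dependence on $q$.

\begin{lemma}
\label{lem:wide}
We have that $M_A + M_{JA} \geq N_A \geq 2\log \epsilon_D / \log(D + 3)$.
\end{lemma}

\begin{proof}
The map $Q = [a,b,c] \mapsto Q^{\ast} = [-a,2a + b,-a - b - c]$ is a bijection from $\QQ_A$ to $\QQ_{JA}$, and $Q^{\ast}[z] = -Q[1 - \overline{z}]$. By (P2), it preserves the condition that the geodesic meet $\PP^{\circ}$. Since $Q^{\ast}[z_0] = -Q[z_0] \neq 0$, the first inequality follows.

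Let $N = N_A$. The tiles crossed in one period give forms $Q_0,\ldots,Q_N = Q_0$ in $\QQ_A$ with $Q_j = Q_{j - 1} \circ \alpha_j$. Here each $\alpha_j$ is a side pairing element, and $\alpha_1 \cdots \alpha_N$ generates the stabiliser of $Q_0$ modulo $\pm 1$. Let $a_j$ be the leading coefficient of $Q_j$, let $w_j \in E$ be the forward endpoint of $S_{Q_j}$, and let $(c_j,d_j)$ be the bottom row of $\alpha_j$. Put $\xi_j \coloneqq c_j w_j + d_j$. The cocycle relation gives $\prod_j |\xi_j/\xi_j'| = \epsilon_D^{\pm 2}$. Moreover, $\xi_j \xi_j' = a_{j - 1}/a_j$ and $(\xi_j - \xi_j')^2 = c_j^2 D/a_j^2$, so that
\[\frac{\xi_j}{\xi_j'} + \frac{\xi_j'}{\xi_j} = 2 + \frac{c_j^2 D}{a_{j - 1} a_j}.\]
Since $|c_j| \leq q$ by (P1) and $q^2 \mid a_{j - 1} a_j$, we obtain $|\xi_j/\xi_j'|^{\pm 1} \leq D + 3$. Hence $\epsilon_D^2 \leq (D + 3)^N$.
\end{proof}

\section{Equidistribution in the Level and Subgroup Aspects}

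\subsection{Ideals in Cosets}

\begin{lemma}
\label{lem:count}
Let $\vartheta$ be admissible, let $H$ have index $k$, and let $f \ll D$ be a positive integer. For $X \geq 1$, the number of primitive ideals $\af$ with class in $CH$, $X \leq \Norm(\af) \leq 2X$, and $(\Norm(\af),fq) = 1$ is at least
\[\frac{c_0 X L(1,\chi_D)}{k (\log\log D)^2} - O_{\e}\left(X^{\frac{1}{2}} D^{\frac{1}{4} - \vartheta + \e}\right),\]
where $c_0 > 0$ is an absolute constant.
\end{lemma}

\begin{proof}
We count with the weight $\phi(\Norm(\af)/X)$, where $0 \leq \phi \leq 1$ is a fixed nonzero smooth function supported in $[1,2]$. We detect the coset by averaging over the $k$ characters $\chi$ that are trivial on $H$. The relevant Dirichlet series is
\[\frac{L(s,\chi)}{\zeta(2s)} \prod_{p \mid fq} \frac{\prod_{\mathfrak{p} \mid p} (1 - \chi(\mathfrak{p}) \Norm(\mathfrak{p})^{-s})}{1 - p^{-2s}}.\]
Apply Mellin inversion and move the contour to $\Re(s) = \frac{1}{2}$. There the finite product is $O_{\e}(D^{\e})$ and $1/\zeta(2s) \ll \log(2 + |s|)$, so \eqref{eqn:subconvex} gives the error term. Only the trivial character produces a pole, at $s = 1$. The residue of the series is
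\[\frac{L(1,\chi_D)}{\zeta(2)} \prod_{p \mid fq} \frac{1 - \chi_D(p)/p}{1 + 1/p} \gg \frac{L(1,\chi_D)}{(\log\log D)^2}. \qedhere\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:coset}, \ref{thm:subgroup}, and \ref{thm:subset}}

\begin{proof}[Proof of Theorem \ref{thm:coset}]
Let $k \leq D^{\delta}$ be the index of $H$. The hypothesis on $\delta$ allows us to fix
\[\min\left\{\delta,\tfrac{\kappa}{2}\right\} < \theta_1 < \theta_2 < 2(\vartheta - \delta).\]
Let $X = D^{1/2 - \theta}$ with $\theta \in [\theta_1,\theta_2]$, and apply Lemma \ref{lem:count} with $f$ as in Lemma \ref{lem:regular}. By \eqref{eqn:classnumber}, the main term is $\gg_{\e} X D^{-\delta - \e}$. The error term is $O_{\e}(X D^{\theta/2 - \vartheta + \e})$, which is smaller by a power of $D$. If $\theta_1 > \kappa/2$, then all the ideals counted are regular. If $\theta_1 > \delta$, then the number $O_{\e}(X D^{-\theta + \e})$ of irregular ones is negligible. In either case, the coset contains
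\[\gg \frac{X L(1,\chi_D)}{k (\log\log D)^2}\]
regular ideals with norm in $[X,2X]$.

Suppose that $q < D/(4K^2)$. We sum \eqref{eqn:lower1} over the $\gg \log D$ powers $X$ of $4$ in our range. By \eqref{eqn:classnumber}, this gives
\[M_{CH} \gg |H| \log \epsilon_D \frac{\log D}{(\log\log D)^2}.\]
By Proposition \ref{prop:length}, Lemma \ref{lem:criterion} applies with $V \ll |H| \log \epsilon_D$, and the result follows.

Suppose that $q \geq D/(4K^2)$. For large $D$, this forces $\kappa > \frac{1}{3}$ and hence $\delta < \frac{2\vartheta}{3} \leq \frac{1}{6}$, so we may choose $\theta_1 < \frac{1}{6}$. Taking $\theta = \theta_1$ in \eqref{eqn:lower2} gives $M_{CH} \gg_{\e} D^{1/2 - 2\theta_1 - \delta - \e}$, which is a positive power of $D$. By Proposition \ref{prop:large}, Lemma \ref{lem:criterion} applies with $V \ll_{\e} D^{\e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subgroup}]
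Let $k$ be the index of $H$, and suppose first that $q < D/(4K^2)$. If $k \leq (\log D)^2$, we apply Theorem \ref{thm:coset}. Otherwise, the unit ideal gives $M_H \gg \sqrt{D}$ in \eqref{eqn:lower1}. By Proposition \ref{prop:length} and \eqref{eqn:classnumber}, Lemma \ref{lem:criterion} applies with $V \ll \sqrt{D} L(1,\chi_D)/k$. Thus
\[\Delta(H,q) \ll \frac{L(1,\chi_D)}{k} \ll \frac{1}{\log D}.\]

Now suppose that $q \geq D/(4K^2)$. By Proposition \ref{prop:large}, we may take $V \ll_{\e} D^{\e}$. Lemma \ref{lem:pairs} gives $M_H \geq M_I \geq \nu(L_{\OO})/2$, so it suffices to prove that $\nu(L_{\OO}) \gg D^{\eta}$. Lemma \ref{lem:lattice} gives $\nu(L_{\OO}) \gg \sqrt{D}$ in cases (1) and (2), and also in case (3) if $x_0 y_0 \leq -2$.

In the remaining case, $x_0 y_0 = -1$. The short vector comes from $\beta = \frac{1}{2}(u + v\sqrt{D})$ with $4q = Dv^2 - u^2$, so that $|u| > D^{\eta} |v|$ by hypothesis. Writing $\lambda \coloneqq \max\{|x_0|,|y_0|\}$, we find that
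\[\lambda - 1 \geq \frac{\lambda - \lambda^{-1}}{2} = \frac{|x_0 + y_0|}{2} = \frac{|u|}{2\sqrt{q}} \geq \frac{|u|}{|v|\sqrt{D}} > D^{\eta - \frac{1}{2}}.\]
Lemma \ref{lem:lattice}\,(3) now gives $\nu(L_{\OO}) \geq D^{\eta}/(2K^2) - 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subset}]
Since $J\Ac = \Ac$, Lemma \ref{lem:wide} and \eqref{eqn:classnumber} give
\[M_{\Ac} \geq \frac{|\Ac| \log \epsilon_D}{\log(D + 3)} \gg_{\e} D^{\frac{1}{2} - \delta - \e}.\]
The result follows from Proposition \ref{prop:large} and Lemma \ref{lem:criterion}.
\end{proof}

\begin{remark}
\label{rem:P3}
Property (P3) is not needed for Theorem \ref{thm:subset}, nor for Theorems \ref{thm:subgroup} and \ref{thm:coset} when $q < D/(4K^2)$. Indeed, suppose that consecutive cusps of $\PP$ have denominators $n_1,n_2$. Then (P1) and the formul\ae{} for the side pairings \cite[Section 3.1]{HN22} give $n_1 + n_2 \geq \sqrt{3q/4}$. Hence every fraction in $[0,1]$ with denominator at most $\max\{1,\sqrt{q}/2\}$ is a cusp. These are the only cusps used for \eqref{eqn:lower1}: the vectors from case (1) of Lemma \ref{lem:lattice} have $n \leq \sqrt{q}/2$, and those from case (2) with $x_0 = y_0$ have $n = 1$.
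\end{remark}

\begin{remark}
\label{rem:label}
With the labelling of \cite[Section 2.2]{HN22}, the conclusion of Theorem \ref{thm:subgroup} holds for every subgroup when $q \leq D^{\kappa}$ with $\kappa < \frac{4\vartheta}{5}$ fixed, and in particular for fixed $q$. The subgroup then contains the forms $[q,b,c] \in \QQ_D(q)$. The geodesics of $\gg \sqrt{D}/q$ of these pass above $z_0$, so that $M_H \gg \sqrt{D}/q$. Proposition \ref{prop:length} settles the case $k \geq q (\log D)^2$, and Theorem \ref{thm:coset} settles the rest.
\end{remark}

\section{Failure of Equidistribution at Exceptional Levels}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
For large $t$, we have that $4q/v^2 \geq t^2 - 20 \geq (t - 1)^2$. So $v \leq \sqrt{q}$, and $q$ exceeds every prime factor of $D$. As $u \equiv v \pmod{2}$, there are integers $m$ and $b$, with $b$ odd, such that $2qm + bv = u$. Then $b^2 \equiv D \pmod{4q}$, so $q$ splits in $E$. We take $r = -b$ and $Q = Q_{\OO} = [1,b,c]$. Since $Q(qm,v) = -q$, there is a matrix $g \in \Gamma$ with first column $(qm,v)$. As in Lemma \ref{lem:pairs}, we have that $Q \circ g \in \QQ_I$.

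Put $j_{\pm} \coloneqq \frac{1}{2}(-b \pm t) \in \Z$. The endpoints of $S_Q$ lie in $(j_-,j_+)$, within $O(1/t)$ of $j_{\pm}$. The stabiliser of $Q$ is generated modulo $\pm 1$ by $\gamma_Q : z \mapsto j_- - 1/(z - j_+)$. Hence the arc $\mathcal{C}$ of $S_Q$ outside the unit discs about $j_{\pm}$ is one period. It lies in the union of the ideal triangles $\tau_j$ with vertices $\infty$, $j$, $j + 1$, for $j_- \leq j < j_+$.

We first show that $m_{\Ac}$ is bounded. The cusp $g^{-1} \infty$ has denominator $v$. For $j_- + 3 \leq j \leq j_+ + 1$, the cusp $g^{-1} j$ has denominator
\[v \left|j + \frac{b}{2} - \frac{u}{2v}\right| \leq \frac{v(t - 1)}{2} \leq \sqrt{q}.\]
By (P3), the triangles $g^{-1} \tau_j$ with $j_- + 3 \leq j \leq j_+$ lie in integral shifts of $\PP$. They share the finite vertex $g^{-1} \infty$, so they lie in at most two tiles. The other three triangles meet at most three tiles each. Thus $N_J = N_I \leq 11$, and $m_{\Ac} \leq 44$.

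Let $\sigma_1$ and $\sigma_2$ be the images under $g^{-1}$ of the vertical geodesics over $j_+ - 1$ and $j_+$. Their endpoints are finite, so the three triangles $g^{-1} \tau_j$ adjacent to them lie in one tile. Adjusting $g$ by an integral translation, we may assume that this tile is $\PP$. It then contains the translates
\[\TT_1 \coloneqq g^{-1}(\DD + j_+ - 1), \qquad \TT_2 \coloneqq g^{-1}(\DD + j_+),\]
and $\sigma_1,\sigma_2 \subset \PP^{\circ}$. Fix $Y > 1$, and let $U$ be the connected set of $z \in \TT_1 \cup \TT_2$ with $\Im(gz) \leq Y$.

We claim that for large $t$, the only geodesic of a class in $\Ac$ that meets $U$ is $g^{-1} S_Q$. A point of $U$ on a geodesic of the class $I$ has the form $\gamma g^{-1} z$ with $\gamma \in \Gamma_0(q)$ and $z \in \mathcal{C}$. As $z$ is $\Gamma$-equivalent to a point of $\DD$ of height at most $Y$, we have that $\Im(z) \leq Y$. So $z$ is within $o(1)$ of the vertical geodesic over $j_+$ or over $j_-$. Since $\gamma_Q$ maps the former to the latter, we may move $z$ along $S_Q$ and assume the first case. The Farey edge $\gamma \sigma_2$ then passes within $o(1)$ of $U$, and so equals $\sigma_1$ or $\sigma_2$. These edges lie in $\PP^{\circ}$, which forces $\gamma = \pm 1$.

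Likewise, a geodesic of the class $J$ can meet $U$ only if the reflection of $\sigma_2$ in $\Re(z) = \frac{1}{2}$ is $\sigma_1$ or $\sigma_2$. This is impossible: the reflection preserves denominators and fixes only one finite cusp, while the three endpoints of $\sigma_1$ and $\sigma_2$ have distinct denominators. The claim follows.

By \eqref{eqn:multiplicity}, the function $m_{\Ac}$ is therefore constant on $U$, apart from a drop by $1$ on the right of $g^{-1} S_Q$. Up to a set of measure $o(1)$, this part of $U$ is half of $U \cap \TT_2$. Letting first $t$ and then $Y$ tend to infinity, we obtain
\[\int_{\TT_1} m_{\Ac} \, d\mu - \int_{\TT_2} m_{\Ac} \, d\mu = \frac{\pi}{6} + o(1).\]
The mean of $m_{\Ac}$ is at most $44$. The values of the left-hand side of \eqref{eqn:HN} at $\TT_1$ and $\TT_2$ thus differ by at least $\frac{1}{88} - o(1)$, and one of them differs from $1$ by more than $\frac{1}{200}$.
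\end{proof}

\section{Questions}
\label{sect:questions}

Two natural statements remain beyond our methods.

\begin{question}
For fixed $q$, does Theorem \ref{thm:coset} hold, with some rate, for all cosets and all $\delta < \frac{1}{2}$?
\end{question}

By Proposition \ref{prop:length} and \eqref{eqn:lower1}, it would suffice to show that $k L(1,\chi_D)^{-1} \sum_{\af} \Norm(\af)^{-1} \to \infty$. Here $k$ is the index and $\af$ runs over the ideals of the coset that appear in Proposition \ref{prop:lower}. For the trivial coset of large index, the unit ideal achieves this. For a general coset, we know of no source of small ideals other than \eqref{eqn:subconvex}.

\begin{question}
Does Lemma \ref{lem:ball} hold with $\sqrt{D}/q$ in place of $D^{1/2} q^{-2/3}$?
\end{question}

This would give equidistribution in Theorem \ref{thm:subset} for all $\kappa > \delta$, and hence the whole range $\delta < \frac{1}{2}$ for $q \geq \sqrt{D}$.

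\end{document}
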